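\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\adj}{adj}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

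\title{Classifying the maximal sets of $k$-spaces that pairwise meet in codimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximal sets of $k$-spaces of $\PG(n,q)$, $2\le k\le n-3$, any two of which share at least a $(k-2)$-space. With no assumption on its size, we show that such a set is, up to duality, one of eleven explicit examples or a cone over a maximal set of pairwise intersecting planes of $\PG(5,q)$. We then determine all sets of the last kind with more than $42(q^2+q+1)$ elements. This bound is optimal for our list up to a constant factor. Earlier classifications required more than $q^{k+1}$ elements, and at least $3q^4$ elements for planes of $\PG(5,q)$.
\end{abstract}

\section{Introduction and preliminaries}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} determines the largest families of pairwise intersecting $k$-subsets of a finite set. Its $q$-analogue concerns families of $k$-spaces of $\PG(n,q)$ any two of which share at least a $t$-space. Here dimensions are projective, and the empty space has dimension $-1$. We write $\qbin{n}{k}$ for the Gaussian coefficient and put $\theta_m=(q^{m+1}-1)/(q-1)$.

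The largest such families are known \cite{FW}. The largest ones without a common $t$-space were studied in \cite{HM,CLWZ,Dh}, and this work was recently completed by Liu, Lv, Wang and Wen \cite{LLWW}. Ihringer and Kupavskii \cite{IK} showed that large families are governed by a low-dimensional structure. A harder task is to describe all families that are maximal under inclusion. For $t=k-1$ the answer is classical.

\begin{theorem}[{\cite[Section 9.3]{BCN}}]\label{thm:clique}
If any two members of a set of $k$-spaces share a $(k-1)$-space, then all members contain one $(k-1)$-space or all lie in one $(k+1)$-space.
\end{theorem}

We consider $t=k-2$. For $k=2$ this is the problem of pairwise intersecting planes. De Boeck \cite{DB} classified the maximal sets of planes that span at least a $6$-space. In $\PG(5,q)$ the problem is harder, and the best general result that we know of is the following; see also the account in \cite{IK}.

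\begin{theorem}[{\cite[Section 6]{BBS}, \cite{DB}}]\label{thm:BBS}
A maximal set of pairwise intersecting planes of $\PG(5,q)$ with more than $3q^4+3q^3+2q^2+q$ elements is one of the sets (i)--(v) of Example \ref{ex:axis} below, or the dual of (i).
\end{theorem}

For $k\ge3$ and $n\ge 2k$, D'haeseleer, Longobardi, Riet and Storme \cite[Main Theorem 5.1]{DLRS} give a list of ten examples for the maximal sets with more than
\[
f(k,q)=\max\{3q^4+6q^3+5q^2+q+1,\ \theta_{k+1}+q^4+2q^3+3q^2\}
\]
elements. (All our references to that paper are to its arXiv version.) Main Theorem \ref{thm:main} improves on these results in three ways.
\begin{itemize}
\item It holds for all $2\le k\le n-3$, and it needs no bound on the size unless the set is a cone over a set of planes of $\PG(5,q)$.
\item For those cones it lowers the bound to $42\theta_2$, which does not depend on $k$ or $n$. This also improves Theorem \ref{thm:BBS} for every $q\ge4$. For $q\ge 3$ our list does not cover all sets of size at least $(q+2)^2$, so the order $q^2$ is the right one.
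\item It contains a family with more than $f(k,q)$ elements, for large $n$, that is missing from the list in \cite{DLRS}; see Remark \ref{rem:missing}.
\end{itemize}
We do not classify the sets of planes of $\PG(5,q)$ with at most $42\theta_2$ elements. Over $\mathbb{C}$, small maximal sets of planes are known to have moduli \cite{OG}.

The case distinction according to triples of elements, and Lemma \ref{lem:outer}, come from \cite{DLRS}. For $k=2$, Sections \ref{sec:three}--\ref{sec:axis} recover De Boeck's classification. Section \ref{sec:planes} is inspired by Morin's description of the irreducible families of pairwise incident complex planes \cite{Morin}, and by O'Grady's treatment of such families through Pl\"ucker coordinates \cite{OG,OGtax}. Planes that pairwise meet in \emph{exactly} one point were studied in \cite{BEM}.

From now on $2\le k\le n-3$; for other values any two $k$-spaces share a $(k-2)$-space. A \emph{maximal set} is a set of $k$-spaces pairwise sharing at least a $(k-2)$-space that is not contained in a larger such set. A duality of $\PG(n,q)$ maps a maximal set of $k$-spaces to a maximal set of $(n-k-1)$-spaces, its \emph{dual}. We use the same letter for a subspace and its underlying vector space.

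\begin{definition}
An \emph{axis} of a set $\cS$ of $k$-spaces is a $(k-1)$-space meeting every element in at least a $(k-2)$-space. A \emph{co-axis} is a $(k+1)$-space meeting every element in at least a $(k-1)$-space. Duality interchanges these two notions.

Let $\gamma$ be a $(k-3)$-space in a $(k+3)$-space $\Omega$, and let $\cT$ be a set of planes of $\Omega/\gamma\cong\PG(5,q)$. The \emph{cone} over $\cT$ is the set of $k$-spaces $X$ with $\gamma\subset X\subset \Omega$ and $X/\gamma\in\cT$.
\end{definition}

We now list the examples that occur in the classification.

\begin{example}\label{ex:axis}
Fix a $(k-1)$-space $\tau$. To each hyperplane $h$ of $\tau$ assign a set $\cL_h$ of lines of $\PG(n,q)/\tau\cong\PG(n-k,q)$. Let $\cS$ consist of all $k$-spaces through $\tau$ and all $k$-spaces $X$ such that $X\cap\tau$ is a hyperplane $h$ of $\tau$ and $\la X,\tau\ra/\tau\in\cL_h$. Then
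\[
|\cS|=\theta_{n-k}+q^2N,\qquad N=\sum_h|\cL_h|.
\]
In the table, $h_1,h_2,h_3$ are distinct hyperplanes of $\tau$, and $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ are the pairs of opposite edges of a tetrahedron in the quotient. The pencil of $q+1$ lines determined by two intersecting lines $x,y$ is denoted by $\pen(x,y)$. A line is considered to meet itself.
\begin{center}\small
\begin{tabular}{l p{5.3cm} p{3.1cm} p{3.7cm}}
\toprule
& exceptional sets & all other $\cL_h$ & $N$\\
\midrule
(i) & $\cL_{h_1}$: all lines & $\emptyset$ & $\qbin{n-k+1}{2}$\\
(ii) & none & lines on a fixed point & $\theta_{k-1}\theta_{n-k-1}$\\
(iii) & $\cL_{h_1}$: lines meeting $c$ & $\{c\}$ & $\theta_{k-1}+q(q+1)\theta_{n-k-2}$\\
(iv) & $\cL_{h_1}$: lines on $a\cap c$ or in $\la a,c\ra$ & $\pen(a,c)$ & $(q+1)\theta_{k-1}+q^2\theta_{n-k-3}+q^2$\\
(v) & none & lines in a fixed plane & $\theta_2\theta_{k-1}$\\
(vi) & $\cL_{h_1}=\pen(a,c)\cup\pen(a',c)$,\newline $\cL_{h_2}=\pen(b,c)\cup\pen(b',c)$ & $\{c\}$ & $\theta_{k-1}+4q$\\
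(vii) & $\cL_{h_1}$: lines meeting $b$ and $b'$,\newline $\cL_{h_2}=\{b,b'\}$ & $\emptyset$ & $(q+1)^2+2$\\
(viii) & $\cL_{h_1},\cL_{h_2}$: opposite reguli & $\emptyset$ & $2(q+1)$\\
(ix), (ix$'$) & $\cL_{h_1}=\{a,a'\}$, $\cL_{h_2}=\{b,b'\}$,\newline $\cL_{h_3}=\{c,c'\}$ & $\emptyset$ & $6$\\
\bottomrule
\end{tabular}
\end{center}
In (ix) the intersection $h_1\cap h_2\cap h_3$ is a $(k-3)$-space. In (ix$'$), which requires $k\ge3$, it is a $(k-4)$-space. Maximality is shown in Proposition \ref{prop:axis}.
\end{example}

\begin{remark}\label{rem:missing}
The sets (i)--(ix) carry the same numbers as in \cite{DLRS}, and the tenth example there is the dual of (i). The set (ix$'$) is none of these. It spans $\PG(n,q)$, unlike the dual of (i). Its elements have no common $(k-3)$-space, unlike those of (i), (vii), (viii) and (ix). It is smaller than (ii)--(vi). Yet it has more than $f(k,q)$ elements when $n$ is large. It is lost in \cite[Section 2.4.1, Case 2]{DLRS}, where the bound $q^2$ for the number of solids through an intersection plane is also applied to the plane $\la P,Q,R\ra$.
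\end{remark}

\begin{example}\label{ex:fano}
Let $n\ge k+4$. Take a $(k-3)$-space $\gamma$ and seven points that are independent modulo $\gamma$, and label these points by the points of the Fano plane. The \emph{Fano set} consists of the seven $k$-spaces spanned by $\gamma$ and the three points labelled by a Fano line. For $k=2$ it appears in \cite{OG}. In the dual set, a $(k-4)$-space is joined to the complements of the Fano lines. Maximality is shown in Proposition \ref{prop:three}.
\end{example}

\begin{example}\label{ex:planes}
The following are sets of planes of $\PG(5,q)$. We claim no novelty for the individual examples, only for the completeness of the list.

Let $\pi$ and $\sigma$ be disjoint planes. For a nonzero linear form $\lambda$ on $\pi$ and a point $x\in\sigma$, put $\Pi(\lambda,x)=\la\ker\lambda,x\ra$. For a linear map $M\colon\sigma\to\pi$, let $\Gamma(M)=\{x+Mx: x\in\sigma\}$ be its graph. For singular $M$, let $\cT_M$ consist of
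\begin{itemize}
\item the planes $\Pi(\lambda,x)$ with $\lambda(Mx)=0$,
\item the planes $\Gamma(cM)$ with $c\in\Fq$,
\item if $M$ has rank $1$, the planes of $\la\pi,\ker M\ra$ that contain the point $\im M$ and meet the line $\ker M$.
\end{itemize}
The five examples are as follows.
\begin{itemize}
\item[(a)] $\cT_0$, of size $\theta_2^2+1$.
\item[(b)] $\cT_M$ with $M$ of rank $1$, of size $3q^3+4q^2+2q+1$.
\item[(c)] $\cT_M$ with $M$ of rank $2$, of size $(q+1)^3$.
\item[(d)] Let $p,e_1,e_2,e_3,f_1,f_2$ be a basis and $f_3=-f_1-f_2$. For $\{i,j,l\}=\{1,2,3\}$ put $\Sigma_i=\la p,e_j,e_l,f_i\ra$. Take the planes through $p$ that meet each $\Sigma_i$ in at least a line and, for each $i$, the planes of $\Sigma_i$ through $\la e_j,e_l\ra$. The size is $q^3+4q^2+4q+1$.
\item[(e)] One class of generators of a hyperbolic quadric, of size $\theta_3$.
\end{itemize}
\end{example}

The next three lemmas show that these five sets are maximal. They hold over every field and will be used again in Section \ref{sec:planes}.

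\begin{lemma}\label{lem:segre}
\begin{itemize}
\item[1.] Let $D$ be a plane with $\dim(D\cap\pi)\le0$. If $D\cap\pi=\emptyset$, define $M_D$ by $D=\Gamma(M_D)$. Otherwise let $M_D$ be a map with image $D\cap\pi$ and kernel $\la\pi,D\ra\cap\sigma$. Then $D$ meets $\Pi(\lambda,x)$ if and only if $\lambda(M_Dx)=0$.
\item[2.] The planes of $\cT_M$ pairwise meet. A plane that meets $\sigma$, $\Gamma(M)$ and all $\Pi(\lambda,x)$ with $\lambda(Mx)=0$ belongs to $\cT_M$.
\end{itemize}
\end{lemma}
\begin{proof}
1. This is immediate for a graph. If $D\cap\pi$ is a point, then $D$ meets $\Pi(\lambda,x)$ exactly when this point lies in $\ker\lambda$ or $x\in\la\pi,D\ra$.

2. Two planes $\Pi(\lambda,x)$ meet in $\pi$, and they meet the graphs $\Gamma(cM)$ by part 1. The graphs all contain $\ker M$. A plane of the third kind meets $\ker M$, and each plane of the first or third kind shares with it the point $\im M$ or the hyperplane $\la\pi,\ker M\ra$. So the planes pairwise meet.

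Let $D$ be a plane as in the statement. If $\dim(D\cap\pi)\ge1$, then $D=\Pi(\lambda,x)$ because $D$ meets $\sigma$, and $\lambda(Mx)=0$ because $D$ meets $\Gamma(M)$. Otherwise part 1 gives $M_Dx\in\la Mx\ra$ for all $x$, so $M_D$ is a multiple of $M$. Then $D$ is of the second kind or, as it meets $\sigma$, of the third kind.
\end{proof}

\begin{lemma}\label{lem:threeplanes}
In the $4$-space with basis $e_1,e_2,e_3,f_1,f_2$, put $f_3=-f_1-f_2$, $\zeta=\la e_1,e_2,e_3\ra$ and $\sigma_i=\la e_j,e_l,f_i\ra$. The lines meeting $\sigma_1,\sigma_2,\sigma_3$ are the lines of $\zeta$, the lines of $\la\zeta,f_i\ra$ through $e_i$ ($i=1,2,3$), and the lines
\[
L(r,s,t)=\la f_1+re_2+se_3,\ f_2+te_1-se_3\ra .
\]
The only planes meeting every $L(r,s,t)$ are $\sigma_1,\sigma_2,\sigma_3$. Consequently the set (d) is maximal.
\end{lemma}
\begin{proof}
A line that meets $\zeta$ in exactly one point lies in at most one of the three solids $\la\zeta,f_i\ra$. So it can meet two of the planes, say $\sigma_j$ and $\sigma_l$, only at that point, which must then be $e_i$. To meet $\sigma_i$ it has to lie in $\la\zeta,f_i\ra$. A line disjoint from $\zeta$ is $\la f_1+u,f_2+v\ra$ with $u,v\in\zeta$. It meets the three planes exactly when $u\in\la e_2,e_3\ra$, $v\in\la e_1,e_3\ra$ and $u+v\in\la e_1,e_2\ra$.

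The Pl\"ucker vector of $L(r,s,t)$ is a combination of the multilinear monomials $1,r,s,t,rs,rt,st$ with linearly independent coefficients, among which are the $e_i\wedge e_j$ up to sign. So these vectors span a vector space of dimension $7$. Its annihilator in the third exterior power has dimension $3$, and is spanned by the vectors $e_j\wedge e_l\wedge f_i$. A plane with Pl\"ucker vector $\sum c_i\,e_j\wedge e_l\wedge f_i$ meets all lines of $\zeta$, so it contains one. Hence the tensor $\sum c_i(e_j\wedge e_l)\otimes(f_i+\zeta)$ has rank at most $1$. The $f_i$ are pairwise independent modulo $\zeta$, so only one $c_i$ is nonzero.

In (d), a plane through $p$ contains a line of $\Sigma_i$, and so meets all planes of $\Sigma_i$. The remaining pairs of planes share $p$ or some $e_i$. Now let $D$ meet all planes of (d). If $p\in D$, then $D$ meets each $\la e_j,e_l,f_i\ra$, and so belongs to (d). If not, $D$ projects from $p$ onto some $\sigma_i$. It can then meet $\la e_i,e_l,f_j\ra$ only in $e_l$, and $\la e_i,e_j,f_l\ra$ only in $e_j$. So again $D$ belongs to (d).
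\end{proof}

\begin{lemma}\label{lem:klein}
A plane that meets all generators of one class of a hyperbolic quadric in $5$-space belongs to that class.
\end{lemma}
\begin{proof}
Under the Klein correspondence the class is the point set of a $3$-space. A generator of the class meets a plane $D$ if and only if the corresponding point lies on one of the lines represented in $D$. If $D$ is not in the class, these lines form a regulus or lie in the union of two planes. So they do not cover the $3$-space.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\cT$ be a maximal set of planes of $\PG(5,q)$ with neither an axis nor a co-axis. Then every cone over $\cT$ is a maximal set.
\end{lemma}
\begin{proof}
Let $X$ be a $k$-space meeting all elements of the cone in at least a $(k-2)$-space. Write $\dim(X\cap\gamma)=k-3-u$ and $\dim(X\cap\Omega)=k-v$. Then $X'=\la X\cap\Omega,\gamma\ra/\gamma$ has dimension $2+u-v$, and it meets every plane of $\cT$ in at least a $u$-space. In particular $u\le2$.

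If $u=2$, then $\cT$ lies in a hyperplane, and any solid of that hyperplane is a co-axis. If $u=1$, any solid through $X'$ is a co-axis. If $u=0$ and $v\ge1$, any line through $X'$ is an axis. Hence $u=v=0$, and $X'\in\cT$ by maximality.
\end{proof}

In the rest of the paper $\cS$ is a maximal set.

\section{Some three elements of $\cS$ have no common $(k-3)$-space}\label{sec:three}

\begin{notation}
Let $A,B,C\in\cS$ with $\dim(A\cap B\cap C)\le k-4$. Put $\delta=A\cap B\cap C$ and $\rho=\la A,B\ra$. An element of $\cS$ is \emph{inner} if it lies in $\rho$, and \emph{outer} otherwise. For an outer element $D$ we write $D'=D\cap\rho$.
\end{notation}

By Grassmann's identity, $\dim\delta=k-4$, the pairwise intersections of $A,B,C$ are $(k-2)$-spaces, and each of $A,B,C$ is spanned by its intersections with the other two. So $\rho$ is a $(k+2)$-space containing $C$. The $5$-space $\rho/\delta$ is spanned by the three lines
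\[
l_1=(B\cap C)/\delta,\qquad l_2=(A\cap C)/\delta,\qquad l_3=(A\cap B)/\delta .
\]

\begin{lemma}[{cf.\ \cite[Lemma 2.2]{DLRS}}]\label{lem:outer}
Let $D$ be an outer element. Then $D'$ is a $(k-1)$-space through $\delta$, and $D'/\delta$ is spanned by a triple of points in $l_1\times l_2\times l_3$. The triples of any two outer elements agree in at least one position.
\end{lemma}
\begin{proof}
We have $\dim D'\le k-1$, and $D'$ meets each of $A,B,C$ in at least a $(k-2)$-space. These three intersections meet in $D'\cap\delta$, which has dimension at most $k-4$. So $\dim D'=k-1$, they are three independent hyperplanes of $D'$, and $\delta\subset D'$. Their pairwise intersections give the triple. If the triples of $D$ and $E$ differed in all positions, then $D'\cap E'=\delta$, and hence $\dim(D\cap E)\le k-3$.
\end{proof}

\begin{lemma}\label{lem:triples}
Let $\cC$ be a set of triples, any two of which agree in some position. Then one of the following holds.
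\begin{itemize}
\item[1.] All triples of $\cC$ agree in one position.
\item[2.] Some triple $t^*$ agrees with each triple of $\cC$ in at least two positions.
\item[3.] $\cC=\{xyz,\ xy'z',\ x'yz',\ x'y'z\}$ with $x\ne x'$, $y\ne y'$, $z\ne z'$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that 1 and 2 fail. Then two triples agree in only one position, say $xyz$ and $xy'z'$. Some third triple starts with $x'\ne x$. It agrees with each of the first two somewhere, so by symmetry we may assume that it is $x'yz'$.

Put $t^*=xyz'$. A triple that agrees with $t^*$ in exactly one position disagrees everywhere with one of our three triples. A triple of $\cC$ that agrees with $t^*$ nowhere must be $x'y'z$. As 2 fails, $x'y'z\in\cC$. Every other triple of $\cC$ agrees with $t^*$ in two positions and with $x'y'z$ in the third, so it is one of the first three.
\end{proof}

\begin{prop}\label{prop:three}
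If three elements of $\cS$ have no common $(k-3)$-space, then $\cS$ has an axis, has a co-axis, or is the dual of a Fano set. Moreover, Fano sets are maximal.
\end{prop}
\begin{proof}
Let $\cC$ be the set of triples of the outer elements. In case 1 of Lemma \ref{lem:triples}, which includes $\cC=\emptyset$, all spaces $D'$ lie in one hyperplane of $\rho$. This hyperplane is a co-axis.

So assume that case 1 does not hold. Then the spaces $D'$ span $\rho$. Let $E$ be an inner element, and let $\varphi\colon\rho\to\rho/E$ be the quotient map onto a vector space of dimension $2$. As $E\cap D=E\cap D'$, the map $\varphi$ has rank at most $1$ on each $D'$. If $\varphi(\delta)\ne0$, then all $D'$ have the same image, and $\varphi$ is not onto. Hence $\delta\subset E$, and
\begin{equation}\label{eq:dep}
\text{two points that occur in a common triple of $\cC$ have dependent images under $\varphi$.}
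\end{equation}

In case 2, let $\tau$ be the $(k-1)$-space spanned by $\delta$ and $t^*$. It meets every outer element in at least a $(k-2)$-space. Since no position is constant on $\cC$, any two points of $t^*$ occur together in a triple of $\cC$. By \eqref{eq:dep}, $\varphi$ has rank at most $1$ on $\tau$, so $\dim(\tau\cap E)\ge k-2$ for every inner $E$. Thus $\tau$ is an axis.

In case 3, the points $x,x',y,y',z,z'$ give a basis of $\rho/\delta$. Any two of them on different lines $l_i$ occur in a common triple. Two of the six have independent images under $\varphi$. By \eqref{eq:dep} these two lie on the same line $l_i$, and the other four have image $0$. So the only inner elements are $A$, $B$ and $C$.

If two outer elements $D,F$ have different triples, then $\dim(D'\cap F')=k-3$, so they share a point outside $\rho$. It follows that all outer elements lie in one $(k+3)$-space $\la\rho,e\ra$. Modulo $\delta$, write each outer element $D$ as the span of its triple and a vector $e+w_D$, with $w_D\in\rho/\delta$. Two outer elements $D,F$ with different triples share a point outside $\rho$ exactly when $w_D$ and $w_F$ have the same coordinate at the one basis vector that occurs in neither triple.

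Each basis vector is absent from exactly two triples. So all outer elements $D$ whose triple avoids it have the same coordinate $w_D$ there. These six values define a vector $w$, and every outer element is spanned by $\delta$, its triple and $o=e+w$. Thus $\cS$ has seven elements. Their complements in $\{o,x,x',y,y',z,z'\}$ are
\[
oxx',\quad oyy',\quad ozz',\quad x'y'z',\quad x'yz,\quad xy'z,\quad xyz',
\]
which are the lines of a Fano plane.

Finally, suppose that a maximal set contains the dual of a Fano set. Choose $A,B,C$ as above. Then $\cC$ contains the four triples of case 3, which excludes cases 1 and 2. So the maximal set has seven elements.
\end{proof}

\section{Any three elements of $\cS$ span at most a $(k+3)$-space}\label{sec:span}

\begin{prop}\label{prop:span}
Suppose that any three elements of $\cS$ lie in a $(k+3)$-space. Then $\cS$ has an axis, has a co-axis, or lies in a single $(k+3)$-space.
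\end{prop}
\begin{proof}
If any two elements share a $(k-1)$-space, then every hyperplane of an element is an axis. So let $A,B\in\cS$ span a $(k+2)$-space $\rho$. We use the words inner and outer as before. For an outer element $D$, the space $\la\rho,D\ra$ has dimension $k+3$, and we call it the \emph{colour} of $D$. The space $D'=D\cap\rho$ has dimension $k-1$. We may assume that at least two colours occur. Outer elements $D,E$ of different colours meet inside $\rho$, so $\dim(D'\cap E')\ge k-2$.

Every inner element meets every $D'$ in at least a $(k-2)$-space. So if some $D'$ meets all the spaces $E'$ in at least a $(k-2)$-space, it is an axis.

Otherwise, for each outer $D$ there is an outer $D_*$ with $\dim(D'\cap D_*')\le k-3$. It has the same colour as $D$, and equality holds because $\dim(D\cap D_*)\ge k-2$. Hence $\nu_D=\la D',D'_*\ra$ is a $(k+1)$-space. Let $E$ have a different colour from $D$. Then $E'$ meets $D'$ and $D'_*$ in two distinct hyperplanes of $E'$, so $E'\subset\nu_D$. In the same way $E'_*\subset\nu_D$, and therefore $\nu_E=\nu_D$. As there are at least two colours, all the spaces $\nu_D$ coincide. This hyperplane of $\rho$ contains every $D'$, so it is a co-axis.
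\end{proof}

\section{The set $\cS$ has an axis}\label{sec:axis}

\begin{prop}\label{prop:axis}
The maximal sets with an axis are exactly the sets of Example \ref{ex:axis}.
\end{prop}
\begin{proof}
For a set $\mathcal{X}$ of lines, write $\mathcal{X}^\perp$ for the set of lines meeting all lines of $\mathcal{X}$.

Let $\tau$ be an axis of $\cS$. By maximality, $\cS$ contains all $k$-spaces through $\tau$. Any other element $X$ determines a hyperplane $h=X\cap\tau$ of $\tau$ and a line $L=\la X,\tau\ra/\tau$. Each pair $(h,L)$ comes from $q^2$ spaces $X$. Let $X_1,X_2$ have the pairs $(h_1,L_1)$ and $(h_2,L_2)$. If $h_1=h_2$, they share a $(k-2)$-space. If $h_1\ne h_2$, then $\la X_1,X_2\ra$ contains $\tau$ and has dimension $k+\dim\la L_1,L_2\ra$. In that case they share a $(k-2)$-space if and only if $L_1$ meets $L_2$. Hence $\cS$ arises as in Example \ref{ex:axis} from sets $\cL_h$ that satisfy
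\begin{equation}\label{eq:closed}
\cL_h=\Big(\bigcup_{h'\ne h}\cL_{h'}\Big)^{\perp}\qquad\text{for all }h.
\end{equation}
Conversely, \eqref{eq:closed} gives a maximal set. Indeed, since $n\ge k+3$, a $k$-space meeting $\tau$ in at most a $(k-3)$-space meets some $k$-space through $\tau$ in at most a $(k-3)$-space.

It remains to solve \eqref{eq:closed}. Put $\cM=(\bigcup_h\cL_h)^\perp$. Then $\cM\subset\cL_h$ for all $h$, so the lines of $\cM$ pairwise meet. Call $h$ \emph{exceptional} if $\cL_h\ne\cM$. A line of $\cL_h\setminus\cM$ is skew to some line of $\bigcup_{h'}\cL_{h'}$, and by \eqref{eq:closed} that line lies in $\cL_h$. So for exceptional $h$ the set $\cL_h$ contains two skew lines.

\smallskip
\emph{Case 1. No $h$ is exceptional.} Then $\cM=\cM^\perp$. By Theorem \ref{thm:clique}, $\cM$ consists of all lines on a point or of all lines in a plane. This gives (ii) and (v).

\smallskip
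\emph{Case 2. Only $h_1$ is exceptional.} Then $\cL_{h_1}=\cM^\perp$ and $\cM=\cL_{h_1}^\perp$. With any two of its lines, $\cM$ contains their pencil. It cannot contain a pencil and a further line, since then the lines of $\cM^\perp$ would be concurrent or coplanar. So $\cM$ is empty, a single line or a pencil. This gives (i), (iii) and (iv).

\smallskip
\emph{Case 3. Both $h_1$ and $h_2$ are exceptional.} Choose skew lines $a,a'\in\cL_{h_1}$ and skew lines $b,b'\in\cL_{h_2}$. They are four edges of a tetrahedron; let $c,c'$ be the other two. Every line of every $\cL_h$ meets $a$ and $a'$, or meets $b$ and $b'$, so it lies in the solid of the tetrahedron. The only lines meeting all of $a,a',b,b'$ are $c$ and $c'$. So if a third hyperplane $h_3$ is exceptional, then $\cL_{h_3}=\{c,c'\}$. By symmetry we obtain (ix) or (ix$'$).

Otherwise $\cL_{h_1}=\cL_{h_2}^\perp$, $\cL_{h_2}=\cL_{h_1}^\perp$ and $\cM=\cL_{h_1}\cap\cL_{h_2}$. We represent the lines of the solid on the Klein quadric. Its vector space is the orthogonal sum of the $2$-dimensional hyperbolic spaces $W_a=\la a,a'\ra$, $W_b=\la b,b'\ra$ and $W_c=\la c,c'\ra$. The spans of $\cL_{h_1}$ and $\cL_{h_2}$ have the form $W_a\oplus U_1$ and $W_b\oplus U_2$, with $U_1,U_2\subset W_c$. A subspace containing a hyperbolic pair is spanned by its singular points. Hence $U_1$ and $U_2$ are each other's orthogonal space in $W_c$, and each $\cL_{h_i}$ consists of all singular points of its span. There are three possibilities.
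\begin{itemize}
\item If $\{U_1,U_2\}=\{W_c,0\}$, we obtain (vii).
\item If $U_1$ is a singular point, then $U_2=U_1$, and we obtain (vi).
\item If $U_1$ is a non-singular point, then $\cL_{h_1}$ is a non-degenerate conic, that is, a regulus. We obtain (viii).
\end{itemize}
Since the quotient has dimension at least $3$, each system of sets in the table does satisfy \eqref{eq:closed}.
\end{proof}

\section{The elements of $\cS$ are planes of $\PG(5,q)$}\label{sec:planes}

In this section $k=2$ and $n=5$. We assume that $\cS$ has neither an axis nor a co-axis, and that $|\cS|>42\theta_2$. Let $\mathbb{K}$ be the algebraic closure of $\Fq$ and let $V=\mathbb{K}^6$. Subspaces defined over $\Fq$ are called \emph{rational}. We regard $\cS$ as a subset of the Grassmann variety $\mathcal{G}\subset\PG(19,\mathbb{K})$ of planes, which is irreducible of degree $42$ \cite[p.~247]{Harris}.

\subsection{An irreducible variety attached to $\cS$}

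\begin{lemma}\label{lem:Z}
There is an irreducible closed set $Z\subset\mathcal{G}$ of dimension at least $3$ that lies in the linear span of $Z\cap\cS$.
\end{lemma}
\begin{proof}
An irreducible projective variety $Y$ over $\mathbb{K}$ of dimension $d$ has at most $\theta_d\deg Y$ rational points. This is known \cite{LR}, and we recall the induction. The case $d=0$ is clear. For $d\ge1$, let the smallest rational subspace containing $Y$ have dimension $r\ge d$. By B\'ezout's theorem, each of its $\theta_r$ rational hyperplanes contains at most $\theta_{d-1}\deg Y$ rational points of $Y$. Each rational point lies in $\theta_{r-1}$ of these hyperplanes, and $\theta_r/\theta_{r-1}\le\theta_d/\theta_{d-1}$. The bound follows.

Now consider the irreducible closed sets $Z\subset\mathcal{G}$ with $|Z\cap\cS|>\theta_2\deg Z$. The variety $\mathcal{G}$ is one of them. Choose one of minimal dimension. By the bound above, $\dim Z\ge3$. Suppose that a hyperplane contains $Z\cap\cS$ but not $Z$. It cuts $Z$ in components of smaller dimension, whose degrees sum to at most $\deg Z$. One of these components then satisfies the same inequality, a contradiction.
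\end{proof}

We fix such a $Z$. A condition that is linear in the Pl\"ucker coordinates and holds on $Z\cap\cS$ holds on all of $Z$. Examples of such conditions are: meeting a given plane, containing a given point, lying in a given hyperplane, and meeting every line of a given plane. In particular, \emph{every plane of $Z$ meets every plane of $\cS$}. Applying the principle once more, we see that \emph{any two planes of $Z$ meet}.

Following Morin, we call $Z$ \emph{elementary} if its planes have a common point, or lie in a common hyperplane, or all meet a fixed plane in at least a line. This notion is self-dual. Since $Z$ is irreducible, it is elementary as soon as it is covered by finitely many sets of these three kinds.

\subsection{$Z$ is not elementary}

Over $\mathbb{C}$, the next lemma is part of Morin's theorem \cite{Morin}. We need it in positive characteristic, including characteristic $2$, so we give a proof. Step 3 is the classical description of spaces of $3\times3$ matrices of constant rank $2$; compare \cite{EH}.

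\begin{lemma}\label{lem:morin}
If $Z$ is not elementary, then it is one class of generators of a non-singular quadric of $\PG(5,\mathbb{K})$.
\end{lemma}
\begin{proof}
For $\pi\in Z$, let $Z_\pi$ be the set of planes of $Z$ that meet $\pi$ in exactly one point. It is open and non-empty, and hence dense in $Z$.

\smallskip
\emph{Step 1. For all $\pi$ in a dense open subset of $Z$, no line of $\pi$ meets all planes of $Z$, and no solid through $\pi$ meets all planes of $Z$ in at least a line.}

By duality it suffices to treat lines. Let $\mathcal{F}$ be the set of lines that meet all planes of $Z$. The planes of $Z$ containing a line of $\mathcal{F}$ form a closed set. Suppose that this set is all of $Z$.

If two distinct lines of $\mathcal{F}$ meet, then each plane of $Z$ contains their common point or meets their plane in at least a line. Then $Z$ is elementary. So the lines of $\mathcal{F}$ are pairwise skew. There are at least two of them, $\ell_1$ and $\ell_2$, as the planes of $Z$ have no common line.

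Choose $\pi\in Z$ that contains neither $\ell_1$ nor $\ell_2$ and does not lie in the solid $\Sigma=\la\ell_1,\ell_2\ra$. Then $t=\pi\cap\Sigma$ is a line meeting $\ell_1$ and $\ell_2$. A line $\ell_3\in\mathcal{F}$ in $\pi$ is different from $t$, so it meets $\Sigma$ in a single point, which lies on $t$. Hence $H=\la\Sigma,\ell_3\ra$ is a hyperplane, and $t$ is the only line meeting $\ell_1$, $\ell_2$ and $\ell_3$. Every plane of $Z$ therefore lies in $H$ or contains $t$, a contradiction.

\smallskip
\emph{Step 2. The tangent space.} Call a $5$-tuple of planes of $Z$ \emph{good} if any two of them meet in exactly one point and, in each of the five planes, no three of the four intersection points are collinear. For $D$ as in Step 1, the points $D\cap E$ with $E\in Z_D$ are not all on one line, because $Z_D$ is dense. So each of the finitely many conditions defining a good tuple holds on a non-empty open subset of the irreducible variety $Z^5$. Hence there is a good tuple $(\pi,D_1,D_2,D_3,D_4)$ in which $\pi$ is a smooth point of $Z$ that satisfies Step 1.

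Fix a complement of $\pi$ and identify it with $V/\pi$. The planes disjoint from it are the graphs of the maps $M\in\operatorname{Hom}(\pi,V/\pi)$. Let $T\subset\operatorname{Hom}(\pi,V/\pi)$ be the tangent space of $Z$ at $\pi$. It is a vector space of dimension at least $3$. The homogeneous polynomial $\det M$ vanishes on $Z$, because all planes of $Z$ meet $\pi$. So it vanishes on the tangent cone of $Z$ at $\pi$, which is $T$.

Let $D\in Z_\pi$ and $p=D\cap\pi$. The determinant of the map $\pi\to V/D$, $y\mapsto y+My$, also vanishes on $Z$. At $M=0$ this map has kernel $p$ and image $(\pi+D)/D$. Taking the linear part of the determinant, we find that
\begin{equation}\label{eq:tangent}
Mp\in(\pi+D)/\pi\qquad\text{for all }M\in T.
\end{equation}
Suppose that some $M\in T$ has rank $1$, with kernel the line $\ell$ and image $\Sigma/\pi$. By \eqref{eq:tangent}, every $D\in Z_\pi$ meets $\ell$ or satisfies $\Sigma\subset\la\pi,D\ra$. In the second case $D$ meets the solid $\Sigma$ in at least a line. As $Z$ is irreducible, this contradicts Step 1. So every nonzero $M\in T$ has rank $2$.

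\smallskip
\emph{Step 3. A pairing.} The adjugate of $M\in T$ is a matrix of rank at most $1$ whose entries are quadratic forms on $T$. By unique factorization, $\adj M=u(M)v(M)$, with a column $u$ and a row $v$ of forms whose degrees add up to $2$. For $M\ne0$ both $u(M)$ and $v(M)$ are nonzero, and $Mu(M)=0$ and $v(M)M=0$.

If $u$ or $v$ were constant, $T$ would be a space of $3\times2$ or $2\times3$ matrices of dimension at least $3$. Such a space contains a matrix of rank $1$, since the matrices of rank at most $1$ form a cone of codimension $2$. So $u$ and $v$ are linear and injective, and hence bijective.

For $a\in\pi$ let $M_a\in T$ be the map with $u(M_a)=a$. Then $M_aa=0$, so $M_ab=\Lambda(a\wedge b)$ for a linear map $\Lambda\colon\bigwedge^2\pi\to V/\pi$. This map is onto, because otherwise all rows $v(M)$ would be proportional. So $\beta(p,w)=p\wedge\Lambda^{-1}(w)$ is a non-degenerate pairing $\pi\times V/\pi\to\bigwedge^3\pi\cong\mathbb{K}$. For $p\neq 0$, the space $\{Mp:M\in T\}$ is the kernel of $\beta(p,\cdot)$, which has vector dimension $2$. Now \eqref{eq:tangent} gives
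\begin{equation}\label{eq:beta}
\beta(p,D)=0\qquad\text{for } D\in Z_\pi\text{ and }p=D\cap\pi .
\end{equation}

\emph{Step 4. A quadric.} Consider the quadratic forms
\[
Q(y+w)=c\,\beta(y,w)+Q_0(w)\qquad(y\in\pi,\ w\in V/\pi),
\]
where $c\in\mathbb{K}$ and $Q_0$ is a quadratic form on $V/\pi$. They form a vector space of dimension $7$. By \eqref{eq:beta}, the restriction of $Q$ to a plane $D\in Z_\pi$ is a binary form on $D/p$.

Vanishing on $D_1$ imposes at most three linear conditions on $Q$. The form then vanishes at $D_1\cap D_2$, so vanishing on $D_2$ imposes at most two more conditions. The points $D_1\cap D_3$ and $D_2\cap D_3$ lie on different lines through $\pi\cap D_3$, so vanishing on $D_3$ imposes at most one more. Hence some $Q\ne0$ vanishes on $D_1$, $D_2$ and $D_3$.

The planes $D$ for which $(\pi,D_1,D_2,D_3,D)$ is good are dense in $Z$. For each of them the binary form has three distinct zeros, so $Q$ vanishes on $D$. Therefore $Q$ vanishes on all planes of $Z$.

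If $c=0$, then $Q_0$ vanishes on the line $(\pi+D_1)/\pi$. Then $Q$ is a product of two linear forms, and $Z$ is elementary. So $c\ne0$, and $Q$ is non-singular. Its planes form two irreducible varieties of dimension $3$, and $Z$ is one of them.
\end{proof}

\begin{prop}\label{prop:quadric}
If $Z$ is not elementary, then $\cS$ is Example \ref{ex:planes}(e).
\end{prop}
\begin{proof}
By Lemmas \ref{lem:morin} and \ref{lem:klein}, a plane that meets all planes of $Z$ belongs to $Z$. So $\cS\subset Z$. The image of $Z$ under the Frobenius map also lies in the span of $Z\cap\cS$. Its planes thus meet all planes of $Z$, and so it equals $Z$. Hence the quadric, which is the union of the planes of $Z$, is defined over $\Fq$. It contains a rational plane, so it is hyperbolic. By maximality, $\cS$ is a full class of its generators.
\end{proof}

\subsection{The planes of $Z$ have a common point}

\begin{prop}\label{prop:point}
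If the planes of $Z$ have a common point, then $\cS$ is Example \ref{ex:planes}(a), (b) or (d).
\end{prop}
\begin{proof}
The planes of $Z\cap\cS$ are rational, so they have a common rational point $P$. It lies on all planes of $Z$. We project from $P$ onto a $4$-space and denote images by bars. Put $\cR=\{\bar D: D\in\cS,\ P\notin D\}$. Then $\bar Z$ is an irreducible closed set of lines of dimension at least $3$, and each of its lines meets each plane of $\cR$.

No point lies on all planes of $\cR$, for its preimage would be an axis. The planes of $\cR$ do not all lie in a solid either. Suppose they did, and let $H$ be the preimage of the solid. Then every element of $\cS$ contains $P$ or lies in $H$. If some $G\in\cS$ is not in $H$, then $G\cap H$ is an axis. Otherwise any solid of $H$ is a co-axis.

By Theorem \ref{thm:clique}, two planes of $\cR$ therefore meet in exactly one point, and a third plane of $\cR$ misses that point. So there are $D_1,D_2,D_3\in\cS$, not through $P$, whose images $\sigma_1,\sigma_2,\sigma_3$ have no common point.

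\smallskip
\emph{Case 1. The planes $\sigma_i$ pairwise meet in exactly one point.} Then $D_j\cap D_l$ is a single point $e_i$, and $\bar e_1,\bar e_2,\bar e_3$ span a plane $\zeta$. Write $\sigma_i=\la\bar e_j,\bar e_l,\bar f_i\ra$. Any two of the $\sigma_i$ span the $4$-space, so the $\bar f_i$ are pairwise independent modulo $\zeta$. After rescaling the $f_i$ and changing each $f_i$ by a vector of $\la P,e_j,e_l\ra$, we may assume that $f_1+f_2+f_3=0$.

We apply Lemma \ref{lem:threeplanes}. The lines that meet all three $\sigma_i$ and also meet $\zeta$ form a set of dimension $2$. So $\bar Z$ contains all the lines $L(r,s,t)$, and hence $\cR=\{\sigma_1,\sigma_2,\sigma_3\}$. An element of $\cS$ with image $\sigma_i$ can meet $D_j$ only in $e_l$, and $D_l$ only in $e_j$. An element through $P$ meets each solid $\la P,D_i\ra$ in at least a line. So $\cS$ is contained in the set (d), and equals it by maximality.

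\smallskip
\emph{Case 2. The planes $\sigma_1$ and $\sigma_2$ meet in a line $\ell$.} Then $\sigma_3$ is disjoint from $\ell$, and it meets the solid $\la\sigma_1,\sigma_2\ra$ in a line $m$. We claim that
\begin{equation}\label{eq:claim}
\text{every plane of $\cR$ other than $\sigma_3$ contains $\ell$.}
\end{equation}
A line meeting $\sigma_1$ and $\sigma_2$ meets $\ell$ or lies in $\la\sigma_1,\sigma_2\ra$. So $\bar Z$ is contained in, and hence equal to, one of two irreducible varieties of dimension $3$. These are the set $Z_1$ of lines meeting $\ell$ and $\sigma_3$, and the set $Z_2$ of lines of $\la\sigma_1,\sigma_2\ra$ meeting $m$.

Suppose that $\bar Z=Z_1$, and let $\xi\in\cR$ be a plane not through $\ell$. Take two points $y,y'\in\ell\setminus\xi$. The plane $\xi$ meets every line joining $y$ to $\sigma_3$, so $\la y,\xi\ra=\la y,\sigma_3\ra$. The same holds for $y'$. Hence $\xi\subset\la y,\sigma_3\ra\cap\la y',\sigma_3\ra=\sigma_3$, and \eqref{eq:claim} holds.

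Suppose that $\bar Z=Z_2$. Then every plane of $\cR$ lies in $\la\sigma_1,\sigma_2\ra$ or meets this solid in $m$. Let the hyperplane $H$ and the plane $\omega$ be the preimages of $\la\sigma_1,\sigma_2\ra$ and of $m$. The planes $D_1$ and $D_2$ lie in $H$ and meet $\omega$ in two distinct points. Let $m_0$ be the line joining these points; it does not contain $P$. An element of $\cS$ that is not through $P$ and not in $H$ meets $H$ in a line of $\omega$. It meets $D_1$ and $D_2$, so this line is $m_0$. In particular $D_3\cap H=m_0$, and so all elements in $H$ meet $m_0$.

As $m_0$ is not an axis, some $G\in\cS$ is disjoint from $m_0$. By the above, $P\in G$ and $G\not\subset H$. The line $G\cap H$ is not in $\omega$, and it projects to a point $g$. This point lies on every plane of $\cR$ contained in $\la\sigma_1,\sigma_2\ra$. In particular $g\in\ell$.

Put $\Sigma_g=\la\omega,G\cap H\ra$. This solid meets every element of $\cS$ in $H$ in at least a line. It also meets in at least a line every element outside $H$ that meets $m_0$, because such an element contains $m_0$ or $P$. As $\Sigma_g$ is not a co-axis, there is an element $G'$ disjoint from $m_0$ whose point $g'\in\ell$ differs from $g$. So all planes of $\cR$ in $\la\sigma_1,\sigma_2\ra$ contain $\ell=\la g,g'\ra$.

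An element $D$ not through $P$ and not in $H$ contains $m_0$ and meets $G$ and $G'$. So it lies in the hyperplanes $\la m_0,G\ra$ and $\la m_0,G'\ra$. These are distinct, since they meet $H$ in $\Sigma_g\ne\Sigma_{g'}$. Their intersection is a solid containing $P$, $D$ and $D_3$, so $\bar D=\sigma_3$. This proves \eqref{eq:claim}.

Now let $\pi$ be the preimage of $\ell$ and put $\sigma=D_3$. These planes are disjoint, and we use the notation of Example \ref{ex:planes}. By \eqref{eq:claim}, an element of $\cS$ not through $P$ either lies in $\la P,\sigma\ra$, or meets $\pi$ in a line. In the second case it is a plane $\Pi(\lambda,x)$ with $\lambda(P)\ne0$. Let $X\subset\sigma$ be the span of the points $x$ that occur in this way. The planes $D_1$ and $D_2$ show that $\dim X\ge1$.

Such a plane $\Pi(\lambda,x)$ meets $\la P,\sigma\ra$ only in $x$. So every element of $\cS$ in $\la P,\sigma\ra$ contains $X$. An element $G$ through $P$ is either a plane $\Pi(\lambda,x)$ with $\lambda(P)=0$, or it meets $\pi$ only in $P$. In the second case the line $\la\pi,G\ra\cap\sigma$ contains $X$, by Lemma \ref{lem:segre}.

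If $X=\sigma$, it follows that $\cS\subset\cT_0$. If $X$ is a line, it follows that $\cS\subset\cT_M$, where $M$ has image $P$ and kernel $X$. By maximality, $\cS$ is the set (a) or (b).
\end{proof}

\subsection{The planes of $Z$ meet a fixed plane in at least a line}

\begin{prop}\label{prop:plane}
Suppose that the planes of $Z$ have no common point, lie in no common hyperplane, and all meet a plane $\pi$ in at least a line. Then $\cS$ is Example \ref{ex:planes}(a) or (c).
\end{prop}
\begin{proof}
We use three times the following consequence of irreducibility: there are no point $p$ and hyperplane $H$ such that every plane of $Z$ contains $p$ or lies in $H$.

Let $\pi'$ be the Frobenius image of $\pi$. The planes of $Z\cap\cS$, and hence all planes of $Z$, meet $\pi'$ in at least a line. Suppose that $\pi'\ne\pi$. Then $\pi\cap\pi'\neq\emptyset$, and each plane of $Z$ contains $\pi\cap\pi'$ or lies in $\la\pi,\pi'\ra$. This is impossible, so $\pi$ is rational.

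If some $D\in\cS$ met $\pi$ in exactly one point, then each plane of $Z$ would contain this point or lie in $\la\pi,D\ra$. So each element of $\cS$ is disjoint from $\pi$ or meets it in at least a line. The lines of $\pi$ are not axes, so some $\sigma\in\cS$ is disjoint from $\pi$. The planes of $Z$, and the elements of $\cS$ that meet $\pi$, are then of the form $\Pi(\lambda,x)$. If $\sigma$ is the only element disjoint from $\pi$, then $\cS=\cT_0$.

Otherwise $\Gamma(M)\in\cS$ for some $M\ne0$. The map $M$ is singular, since $\Gamma(M)$ meets $\sigma$. All planes of $Z$ satisfy $\lambda(Mx)=0$. If $M$ had rank $1$, each of them would contain $\im M$ or lie in $\la\pi,\ker M\ra$. So $M$ has rank $2$. Then $\lambda(Mx)=0$ defines an irreducible variety of dimension $3$ in the product of two projective planes, and this variety must be $Z$. By Lemma \ref{lem:segre}, $\cS\subset\cT_M$, and so $\cS=\cT_M$.
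\end{proof}

\section{Main Theorem}

\begin{mtheorem}\label{thm:main}
Let $2\le k\le n-3$, and let $\cS$ be a set of $k$-spaces of $\PG(n,q)$. Then $\cS$ is a maximal set of $k$-spaces pairwise sharing at least a $(k-2)$-space if and only if one of the following holds.
\begin{itemize}
\item[1.] $\cS$ or its dual is one of the ten sets of Example \ref{ex:axis}.
\item[2.] $\cS$ or its dual is a Fano set.
\item[3.] $\cS$ is a cone over a maximal set $\cT$ of pairwise intersecting planes of $\PG(5,q)$ that has neither an axis nor a co-axis.
\end{itemize}
The five sets of Example \ref{ex:planes} and their duals all occur as $\cT$ in case 3. They are the only possibilities for $\cT$ if
\[
|\cS|>g(q):=\min\{42(q^2+q+1),\ 3q^4+3q^3+2q^2+q\}.
\]
\end{mtheorem}
\begin{proof}
The sets in cases 1--3 are maximal by Propositions \ref{prop:axis} and \ref{prop:three} and Lemma \ref{lem:cone}.

Conversely, let $\cS$ be maximal. If it has an axis or a co-axis, case 1 holds by Proposition \ref{prop:axis} and its dual. Suppose that it has neither, and that case 2 fails. By Proposition \ref{prop:three} and its dual, any three elements share a $(k-3)$-space and lie in a $(k+3)$-space. By Proposition \ref{prop:span} and its dual, all elements lie in one $(k+3)$-space and contain one $(k-3)$-space. So $\cS$ is a cone over a set $\cT$ of planes, which is clearly maximal. An axis or co-axis of $\cT$ would lift to one of $\cS$. Hence case 3 holds.

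The sets of Example \ref{ex:planes} are maximal by Lemmas \ref{lem:segre}--\ref{lem:klein}. By Proposition \ref{prop:axis} and duality, a maximal set of planes of $\PG(5,q)$ with an axis or a co-axis has size $\theta_3+q^2N$ with $N\ge6$. The sets (c), (d) and (e) are smaller than this. The sizes of (a) and (b) are not congruent to $q+1$ modulo $q^2$. So none of the five has an axis or a co-axis.

Finally, consider case 3 with $|\cT|>g(q)$. The sets in Theorem \ref{thm:BBS} all have an axis or a co-axis, so $|\cT|\le3q^4+3q^3+2q^2+q$. Hence $|\cT|>42\theta_2$, and Section \ref{sec:planes} applies to $\cT$. The possibilities for $Z$ are covered by Proposition \ref{prop:quadric}, Proposition \ref{prop:point} and its dual, and Proposition \ref{prop:plane}.
\end{proof}

We have $g(q)<f(k,q)$ for all $k$ and $q$, and $g(q)=42\theta_2$ for $q\ge4$. Theorem \ref{thm:BBS} is needed only for the value of $g(q)$ at $q=2,3$. We close by showing that the bound $g(q)$ has the right order of magnitude.

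\begin{prop}
For $q\ge3$ and $2\le k\le n-3$, there is a maximal set with at least $(q+2)^2$ elements that is not, up to duality, a set of Example \ref{ex:axis} or \ref{ex:fano} or a cone over a set of Example \ref{ex:planes}.
\end{prop}
\begin{proof}
Choose bases of two disjoint planes $\pi,\sigma$ of $\PG(5,q)$, and put $M_1=\operatorname{diag}(0,1,1)$ and $M_2=\operatorname{diag}(1,0,1)$. Take $\sigma$, $\Gamma(M_1)$, $\Gamma(M_2)$ and the planes $\Pi(\lambda,x)$ with $\lambda_1x_1=\lambda_2x_2=-\lambda_3x_3$. These equations have $q+1$ solutions $\lambda$ if $x$ is a coordinate point, and one solution otherwise. So we have $(q^2+4q+1)+3=(q+2)^2$ planes. They pairwise meet, since $M_1$, $M_2$ and $M_1-M_2$ are singular.

Let $\cT$ be a maximal set containing them, and let $D\in\cT$ be a further plane. By Lemma \ref{lem:segre}, $\dim(D\cap\pi)\le0$, and $\lambda(M_Dx)=0$ for all the pairs $(\lambda,x)$ above. The six pairs of distinct unit vectors, together with $\lambda=(1,1,-1)$ and $x=(1,1,1)$, force $M_D=\operatorname{diag}(b,a,a+b)$ for some $a,b$. Such a matrix never has rank $1$, so $D=\Gamma(M_D)$. It is singular because $D$ meets $\sigma$, which leaves $3q-2$ matrices. Hence $|\cT|\le q^2+7q-1<\theta_3$.

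All sets of Examples \ref{ex:axis} and \ref{ex:planes}, and their duals, have at least $\theta_3$ elements, and a Fano set has seven. In particular $\cT$ has neither an axis nor a co-axis. By Lemma \ref{lem:cone}, a cone over $\cT$ has the required properties.
\end{proof}

\end{document}
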